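\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\De}{\Delta}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[$f$-vectors of Eulerian complexes and lattices]{Comparison of face numbers for\\ Eulerian complexes and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kalai's generalized upper bound theorem says that a simplicial $d$-polytope with at least as many facets as the cyclic polytope $C(n,d)$ has at least as many faces of every dimension. He conjectured that this extends to Eulerian lattices. We prove that the conjecture is true for $d\le 4$ and false for every $d\ge 5$. For $d=5$ it fails even for a cell decomposition of a closed manifold, and for $d\ge 9$ it fails even for simplicial complexes.

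The main tool is a determination of all linear inequalities for $f$-vectors of Eulerian simplicial complexes. They are the consequences of the Dehn--Sommerville equations and of the fact that every link has at least as many vertices as the boundary of a simplex. We also show that B\'ar\'any's inequality $f_k\ge\min(f_0,f_{d-1})$ can fail for Eulerian lattices by an arbitrarily large factor.
\end{abstract}

\section{Introduction}

If a $d$-polytope has many facets, how many faces of the other dimensions must it have? Kalai \cite{Ka} showed that every simplicial $d$-polytope $X$ has the following property, for all $n>d$:
\begin{equation}\label{gub}
f_{d-1}(X)\ge f_{d-1}(C(n,d))\ \Longrightarrow\ f_k(X)\ge f_k(C(n,d))\ \text{ for all } k.
\end{equation}
Bj\"orner \cite{Bj} later proved a comparison theorem of this kind for any two dimensions. His proof has two ingredients, the Dehn--Sommerville equations and the $g$-theorem.

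The Dehn--Sommerville equations need only Euler's relation. They hold for all Eulerian simplicial complexes, as Klee \cite{Kl1} showed, and he proved the upper bound theorem for such complexes when the number of vertices is large \cite{Kl2}. Kalai conjectured that Euler's relation and the lattice property are enough for (\ref{gub}) as well, that is, that (\ref{gub}) holds for all Eulerian lattices; see \cite{Ka} and \cite[Section 4]{Hi3}. We settle this conjecture for every $d$.

\begin{thm}\label{thm1}
Let $d\ge2$. Property {\rm(\ref{gub})} holds for all Eulerian lattices of rank $d+1$ if and only if $d\le 4$. Moreover:
\begin{itemize}
\item[(a)] for every $d\ge 9$ it fails for the face lattice of an Eulerian simplicial complex;
\item[(b)] for $d=5$ it fails for the face lattice of a regular cell decomposition of a closed connected $4$-manifold with Euler characteristic $2$.
\end{itemize}
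\end{thm}

Our examples violate the upper bound part of Bj\"orner's theorem too. Most of them come from the next result, which tells exactly what Euler's relation implies linearly in the simplicial case. For simplicial polytopes the corresponding role is played by the inequalities $g_i\ge0$.

\begin{thm}\label{thm2}
Let $d\ge2$. The closed convex hull of the $f$-vectors of $(d-1)$-dimensional Eulerian simplicial complexes is the polyhedron defined by the Dehn--Sommerville equations and the inequalities
\begin{equation}\label{link}
(j+1)f_j\ge (d+1-j)f_{j-1},\qquad 0\le j\le d-1,
\end{equation}
where $f_{-1}=1$.
\end{thm}

Hinman \cite{Hi1} proved, for all polytopes, the linear inequalities that arise from (\ref{gub}) as $n\to\infty$; see also \cite{Hi2}. In \cite{Hi3} he extended them to shellable strongly regular spheres. We show that they hold for all Eulerian simplicial complexes precisely when $d\le8$ (Corollary \ref{cor}). One consequence of his inequalities is that $f_k\ge\min(f_0,f_{d-1})$ for polytopes, which answers a question of B\'ar\'any. This too needs more than Euler's relation.

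\begin{thm}\label{thm3}
For every $\varepsilon>0$ there is an Eulerian lattice of rank $21$ with
$$f_9\le \varepsilon\cdot\min(f_0,f_{19}).$$
\end{thm}

The closest earlier work on linear inequalities in the Eulerian setting that we know of is by Bayer and Hetyei \cite{BH}. It concerns flag vectors of Eulerian posets, where no lattice property is required. Our main construction, in Section 3, glues boundaries of simplices along the orthogonal arrays of Bush \cite{Bu}, one dimension at a time. All results here concern the Eulerian setting. They do not decide (\ref{gub}) for polytopes or for cellular spheres.

\section{Preliminaries}

See \cite{Zi} for polytopes and \cite{St} for posets. A finite graded lattice is \emph{Eulerian} if every interval with more than one element has equally many elements of even and of odd rank. If the rank is $d+1$, we call the elements of rank $i+1\le d$ the \emph{$i$-faces}, write $f_i$ for their number, and put
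$$f(t)=\sum_{j=0}^d f_{j-1}t^j .$$
A pure $(d-1)$-dimensional simplicial complex is \emph{Eulerian} if its face lattice is. This means that every face $\sigma$, including the empty one, satisfies
\begin{equation}\label{euler}
\sum_{\tau\supseteq\sigma}(-1)^{d-|\tau|}=1 .
\end{equation}

For a polynomial $x(t)$ let
$$Dx(t)=x(t)-(-1)^d\,x(-1-t).$$
Multiplying (\ref{euler}) by $t^{|\sigma|}$ and summing gives the \emph{Dehn--Sommerville equations} $Df=0$. The inequalities (\ref{link}) hold as well. Indeed, a face $\sigma$ of size $j<d$ lies in some ridge, and that ridge lies in two facets. So $\sigma$ is contained in at least $d+1-j$ faces of size $j+1$. The boundary of the $d$-simplex has $f$-polynomial
$$S(t)=(1+t)^{d+1}-t^{d+1},$$
and it satisfies all of (\ref{link}) with equality.

Throughout, $m=\lfloor d/2\rfloor$ and $u=t(1+t)$. A polynomial $f$ of degree at most $d$ with $Df=0$ can be written uniquely as
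\begin{equation}\label{gamma}
f(t)=(1+2t)^{d-2m}\sum_{j=0}^m\gamma_j u^j .
\end{equation}
Here $\gamma_j$ equals $f_{j-1}$ plus a linear combination of $f_{-1},\dots,f_{j-2}$. For the cyclic polytope this gives $\gamma_j=\binom nj+O(n^{j-1})$. Hence the limits
$$\rho_k=\lim_{n\to\infty}\frac{f_k(C(n,d))}{f_{d-1}(C(n,d))}$$
exist, and $\sum_k\rho_kt^{k+1}=(t+\frac12)^{d-2m}u^m$. In particular,
$$
(\rho_{m-1},\rho_{d-3})=
\begin{cases}
\big(1,\ \binom m2\big), & d=2m,\\[2pt]
\big(\frac12,\ \frac{m^2}2\big), & d=2m+1.
\end{cases}
$$
Hinman's inequalities are $f_k\ge\rho_kf_{d-1}$.

\begin{lem}\label{asymp}
Consider a sequence of Eulerian lattices of rank $d+1$ with $f_{d-1}\to\infty$ and $\limsup f_k/f_{d-1}<\rho_k$. For all but finitely many of them there is an $n$ such that
$$f_{d-1}>f_{d-1}(C(n,d))\quad\text{and}\quad f_k<f_k(C(n,d)).$$
\end{lem}

\begin{proof}
Take the largest $n$ for which the first inequality holds. Since $f_{d-1}(C(n,d))$ grows like a constant times $n^m$, we get $f_{d-1}(C(n,d))/f_{d-1}\to1$. Therefore $f_k(C(n,d))/f_{d-1}\to\rho_k$.
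\end{proof}

The \emph{join} of two Eulerian lattices is formed by deleting their top elements, taking the direct product, and adding a new top element. It is an Eulerian lattice, and its $f$-polynomial is the product of those of the factors.

\section{Gluing simplices}

We first choose convenient coordinates. Given numbers $y=(y_0,\dots,y_{d-1})$, put
\begin{equation}\label{coord}
p_j=y_0+\dots+y_{j-1},\qquad x_j=\binom{d+1}{j}p_j,\qquad x(t)=\sum_{j=0}^dx_jt^j.
\end{equation}
Every polynomial $x$ of degree at most $d$ with $x(0)=0$ arises in this way. The inequality $y_j\ge0$ is equivalent to
\begin{equation}\label{hlink}
(j+1)x_{j+1}\ge(d+1-j)x_j .
\end{equation}
For $0\le j\le d$ we have
\begin{equation}\label{one}
\sum_{i=j}^d(-1)^{d-i}\binom{d+1-j}{i-j}=1 .
\end{equation}
It follows that the coefficient of $t^j$ in $Dx$ is $-\binom{d+1}{j}L_j(y)$, where
\begin{align*}
L_j(y)&=\sum_{i=j}^d(-1)^{d-i}\binom{d+1-j}{i-j}(p_i-p_j)\\
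&=\sum_{l=j}^{d-1}\left[1-(-1)^{d-l}\binom{d-j}{l-j}\right]y_l .
\end{align*}
In particular, $L_d=0$ and $L_{d-1}(y)=2y_{d-1}$.

\begin{lem}\label{glue}
Let $y_0,\dots,y_{d-2}$ be positive integers and let $y_{d-1}=0$. There are a positive integer $P$ and a pure $(d-1)$-dimensional simplicial complex with $f$-polynomial
$$S(t)+P\,x(t),$$
in which all faces of size $i$ satisfy {\rm(\ref{euler})} whenever $L_i(y)=0$.
\end{lem}

\begin{proof}
We construct complexes $\De_d,\De_{d-1},\dots,\De_0$, and $\De_0$ is the one we want. The vertices of $\De_j$ lie in $\{1,\dots,d+1\}\times W_j$, where $W_j$ is a finite alphabet. A \emph{word} $b\in W_j^{d+1}$ is identified with the set of pairs $(c,b_c)$. Its subsets are \emph{partial words}, and the \emph{support} of a partial word is its set of positions $c$. The faces of $\De_j$ will be the proper subsets of certain chosen words.

Write $w_j=|W_j|$ and $R_j=w_{j+1}w_{j+2}\cdots w_d$, with $R_d=1$. We maintain three properties.
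\begin{itemize}
\item[(i)] Every partial word of size at most $j$ is a face of $\De_j$.
\item[(ii)] Let $\sigma$ be a face of size $j$, and let $T$ be a set of $i\le d$ positions containing its support. The number of faces with support $T$ that contain $\sigma$ is
$$n_j(i)=1+R_j\,(y_j+\dots+y_{i-1}).$$
\item[(iii)] If $i\ge j$ and $L_i(y)=0$, then all faces of size $i$ satisfy (\ref{euler}).
\end{itemize}
To begin, let $W_d$ have one letter and choose the only word. Then $\De_d$ is the boundary of a simplex, and (i)--(iii) are clear.

\medskip
{\bf Step 1: The construction.} Suppose that $\De_{j+1}$ has been built. Put
$$\mu_j=y_jR_j-w_{j+1}+1 .$$
Then $\mu_{d-1}=0$. For $j\le d-2$ we have $\mu_j\ge1$, since $y_j\ge1$ and $R_j\ge w_{j+1}$. Take a finite field $F_j$ with more than $\max(d+1,\mu_j)$ elements, and let $W_j=W_{j+1}\times F_j$. Fix distinct elements $\alpha_1,\dots,\alpha_{d+1}$ of $F_j$, and a set $\Lambda$ of $\mu_j$ nonzero elements of $F_j$. We regard a polynomial $g\in F_j[z]$ as the word $(g(\alpha_1),\dots,g(\alpha_{d+1}))$.

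The alphabet $W_{j+1}$ is a product of the fields chosen earlier. Let $A$ be the set of words over $W_{j+1}$ all of whose components are polynomials of degree less than $j$. By interpolation, every partial word of size $j$ over $W_{j+1}$ lies in exactly one word of $A$.

The chosen words of $\De_j$ are of two kinds. In both, $g$ ranges over the polynomials in $F_j[z]$ of degree less than $j$ (so $g=0$ if $j=0$).
\begin{itemize}
\item \emph{Old words} are the pairs $(b,g)$, where $b$ is a chosen word of $\De_{j+1}$. For each fixed $g$ they generate a copy of $\De_{j+1}$.
\item \emph{New words} are the pairs $(a,\ g+\lambda z^j)$, where $a\in A$ and $\lambda\in\Lambda$.
\end{itemize}

\medskip
{\bf Step 2: Faces of size greater than $j$.} The $F_j$-component of such a face $\tau$ determines a polynomial of degree at most $j$. This polynomial is the same for all chosen words containing $\tau$.

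If its coefficient of $z^j$ is zero, then all faces containing $\tau$ lie in a single copy of $\De_{j+1}$. Otherwise $\tau$ lies only in new words. Its $W_{j+1}$-component then determines $a$, so it lies in exactly one word, and its link is the boundary of a simplex. This proves (iii) for $i>j$.

\medskip
{\bf Step 3: Faces of size $j$.} Let $\sigma$ be a partial word of size $j$. By interpolation and by (i) for $\De_{j+1}$, it belongs to exactly one copy of $\De_{j+1}$. This proves (i). It also lies in exactly one new word for each $\lambda\in\Lambda$.

Property (ii) is trivial for $i=j$. Let $i>j$, and fix a position in $T$ outside the support of $\sigma$. Within the copy of $\De_{j+1}$ there are $w_{j+1}$ ways to extend $\sigma$ to this position. Each extension lies in $n_{j+1}(i)$ faces of the copy with support $T$. The new words contribute $\mu_j$ further faces, which are distinct by Step 2. The total is
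$$w_{j+1}\big(1+R_{j+1}(y_{j+1}+\dots+y_{i-1})\big)+\mu_j=n_j(i),$$
which proves (ii). Now (ii) and (\ref{one}) give
$$\sum_{\tau\supseteq\sigma}(-1)^{d-|\tau|}=\sum_{i=j}^d(-1)^{d-i}\binom{d+1-j}{i-j}n_j(i)=1+R_jL_j(y).$$
This is (iii) for $i=j$, and the induction is complete.

\medskip
Finally, apply (ii) to the empty face of $\De_0$. It shows that $f_{i-1}=\binom{d+1}{i}(1+R_0p_i)$, so we may take $P=R_0$.
\end{proof}

\section{Eulerian complexes}

Let $\cC_d$ be the cone of polynomials $x$ of degree at most $d$ such that $x(0)=0$, $Dx=0$, and (\ref{hlink}) holds for $0\le j\le d-1$. The polyhedron of Theorem \ref{thm2} is $S+\cC_d$. Call $x\in\cC_d$ \emph{good} if its coordinates $y_0,\dots,y_{d-2}$ are positive integers.

\begin{lem}\label{dense}
The positive multiples of good points are dense in $\cC_d$.
\end{lem}

\begin{proof}
The cone is rational and polyhedral. So it suffices to find one rational point in it with $y_0,\dots,y_{d-2}>0$, since small multiples of this point can be added to any other rational point.

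Put $y_{d-1}=0$, and treat $j=d-2,d-4,\dots$ in turn. If $j=0$, take $y_0=1$. If $j\ge1$, then
$$L_{j-1}(y)=2y_{j-1}-(d-j)y_j+(\text{terms in }y_{j+1},\dots,y_{d-1}).$$
For a sufficiently large positive integer $y_j$, the equation $L_{j-1}(y)=0$ therefore has a positive solution $y_{j-1}$.

Now $L_j(y)=0$ whenever $d-j$ is odd. On the other hand, $Dx(-1-t)=-(-1)^dDx(t)$. If $Dx$ were nonzero, its degree $j$ would thus have $d-j$ odd, which is impossible. Hence $x\in\cC_d$.
\end{proof}

\noindent{\em Proof of Theorem \ref{thm2}.}
We saw in Section 2 that all $f$-polynomials of Eulerian complexes lie in $S+\cC_d$. Conversely, let $x$ be good. Then so is $rx$, for every positive integer $r$. By Lemma \ref{glue}, $S+Px$ is the $f$-polynomial of an Eulerian complex for arbitrarily large $P$. So is $S$ itself. The convex hull therefore contains the ray from $S$ in the direction $x$, and Lemma \ref{dense} finishes the proof.
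\hfill$\Box$

\begin{cor}\label{cor}
If $d\le8$, then every $(d-1)$-dimensional Eulerian simplicial complex satisfies $f_k\ge\rho_kf_{d-1}$ for all $k$. If $d\ge9$, there is a sequence of such complexes with
$$f_{d-1}\to\infty\quad\text{and}\quad\lim f_{d-3}/f_{d-1}<\rho_{d-3}.$$
\end{cor}

\begin{proof}
The term $j=m$ in (\ref{gamma}) equals $f_{d-1}\sum_k\rho_kt^{k+1}$. So for the first claim it is enough that $\gamma_j\ge0$ for all $j<m$. We have $\gamma_0=1$. For even $d$,
$$\gamma_1=f_0,\qquad\gamma_2=f_1-f_0,\qquad\gamma_3=f_2-2f_1+2f_0,$$
and for odd $d$,
$$\gamma_1=f_0-2,\qquad\gamma_2=f_1-3f_0+6.$$
By (\ref{link}) we have $f_0\ge d+1$ and $2f_1\ge df_0$, and for $d=8$ also $3f_2\ge7f_1$. This covers all the $\gamma_j$ needed for $d\le8$.

Now let $d\ge9$, and put $\varphi(x)=x_{d-2}-\rho_{d-3}\,x_d$. It suffices to find $x\in\cC_d$ with $\varphi(x)<0$. Then Lemma \ref{dense} yields a good point with the same property, and the complexes with $f$-polynomials $S+Px$, $P\to\infty$, are as required.

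We take $x=T_r+aU/B$, with $a>0$, $B>0$ and $r\le2$. Here
$$T_r(t)=\sum_{j=r+1}^d\binom{d+1}{j}t^j$$
satisfies (\ref{hlink}), and $\varphi(T_r)=\binom{d+1}{3}-(d+1)\rho_{d-3}$. Since $DS=0$, the polynomial $DT_r$ can be computed from the $r+1$ omitted terms. The polynomial $U$ will have positive coefficients $U_j$ for $m+1\le j\le d$ and no others, so (\ref{hlink}) is trivial for it when $j\le m$.

\medskip\noindent
{\bf Case 1: $d=2m+1$.} Let
$$U(t)=\int_0^t(s+s^2)^m\,ds,\qquad U_j=\frac1j\binom{m}{j-m-1},\qquad B=\frac{m!^2}{(2m+1)!}.$$
For $m+1\le j\le d-1$ we have
$$\frac{(j+1)U_{j+1}}{U_j}=\frac{j(d-j)}{j-m}\ge2(d-j)\ge d+1-j,$$
so $U$ satisfies (\ref{hlink}). The derivative of $DU$ vanishes, and hence $DU=U(-1)=(-1)^{m+1}B$. Also, $DT_0=-2$ and $DT_1=2m$. Thus $x\in\cC_d$ if we take $(r,a)=(0,2)$ for odd $m$, and $(r,a)=(1,2m)$ for even $m$. Since $\varphi(U)=-m/(2(4m^2-1))$, we get
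$$\varphi(x)=\frac{m(m+1)(m+2)}{3}-a\binom{2m-2}{m-1}.$$

\noindent
{\bf Case 2: $d=2m$.} Let
$$U(t)=\int_0^t(t-s)(s+s^2)^{m-1}\,ds,\qquad U_j=\frac1{j(j-1)}\binom{m-1}{j-m-1},$$
and $B=m!\,(m-1)!/(2m)!$. For $m+1\le j\le d-1$ we have
$$\frac{(j+1)U_{j+1}}{U_j}=\frac{(j-1)(d-j)}{j-m}\ge2(d-j)\ge d+1-j.$$
The second derivative of $DU$ vanishes, and $DU(-\frac12)=0$. Hence
$$DU=-U(-1)(1+2t)=(-1)^mB\,(1+2t).$$
Also, $DT_1=-(2m+1)(1+2t)$ and $DT_2=(2m+1)(m-1)(1+2t)$. Thus $x\in\cC_d$ if we take $(r,a)=(1,2m+1)$ for even $m$, and $(r,a)=(2,(2m+1)(m-1))$ for odd $m$. Since $\varphi(U)=-1/(4(2m-1)(2m-3))$, we get
$$\varphi(x)=\frac{m(m+1)(2m+1)}{6}-\frac{a}{m-1}\binom{2m-4}{m-2}.$$

\medskip
For $d=9,10,11,12$ the values of $\varphi(x)$ are
$$40-160,\qquad 55-220,\qquad 70-140,\qquad 91-182.$$
When $d\ge9$ is replaced by $d+4$, the first term grows by a factor less than $3$ and the second by a factor greater than $3$. So $\varphi(x)<0$ for all $d\ge9$.
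\end{proof}

\section{Eulerian lattices}

We need a family of $4$-dimensional complexes that are Eulerian except at the empty face. Take $d=5$ and $y=(1,1,k,k,0)$, with $k\ge1$. Then
$$L_4(y)=L_3(y)=0,\qquad L_2(y)=2y_2-2y_3=0,\qquad L_1(y)=5y_2-5y_3=0.$$
So Lemma \ref{glue} gives a complex $M_k$ in which all nonempty faces satisfy (\ref{euler}). Its $f$-vector is
$$(6,15,20,15,6)+P\cdot\big(6,\ 30,\ 20(k+2),\ 30(k+1),\ 12(k+1)\big).$$
Its Euler characteristic is the even number $\chi_k=2+2(k-1)P$, and
\begin{equation}\label{Mk}
(f_0,\dots,f_4)/\chi_k\to(0,0,10,15,6)\qquad\text{as }k\to\infty.
\end{equation}

\begin{lem}\label{five}
There is a sequence of Eulerian lattices of rank $6$ with $f_4\to\infty$ and
$$(f_0,\dots,f_4)/f_4\to(0,0,2,3,1).$$
\end{lem}

\begin{proof}
Let $q=2\chi_k+1$, and let $G$ be the complete graph on $q$ nodes with two edges removed. It has $q\chi_k-2$ edges, and its degrees are at most $2\chi_k\le f_4(M_k)$. Take one copy of $M_k$ for each node, the copies sharing only the empty face. For each edge of $G$, choose a facet in each of the two corresponding copies, never using a facet twice. Replace these two facets by a single element that lies above the proper faces of both. Finally, add a top element $\hat1$.

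Any two elements below $\hat1$ have nonempty common lower bounds in at most one copy, because $G$ has no multiple edges. Within that copy they have a greatest one. So we have a graded lattice.

Intervals that start at a nonempty face are as in $M_k$, and intervals below an unmerged face are Boolean. The proper faces of a merged facet form two disjoint $3$-spheres. Their Euler characteristic is $0$, as required. The whole complex has Euler characteristic $q\chi_k-(q\chi_k-2)=2$. Thus the lattice is Eulerian. By (\ref{Mk}), its $f$-vector divided by $q\chi_k$ tends to $(0,0,10,15,5)$.
\end{proof}

\begin{lem}\label{six}
There is a sequence of Eulerian lattices of rank $7$ with $f_5\to\infty$, $f_0/f_5\to0$, $f_1/f_5\to0$ and $f_2/f_5\to295/296$.
\end{lem}

\begin{proof}
Let $Q$ be the prism over a $5$-simplex. It is a simple $6$-polytope with $f$-vector $(12,36,55,50,27,8)$. Let $E$ be its set of edges, and let $s\ge2$.

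Take a copy $Q_g$ of the boundary complex of $Q$ for each $g\in(\Z/s)^E$. For $g\ne g'$, glue $Q_g$ and $Q_{g'}$ along the intersection of all the edges on which $g$ and $g'$ differ. That is, a face $H$ of $Q_g$ is identified with the same face of $Q_{g'}$ exactly when $g$ and $g'$ agree on all edges not containing $H$. This is an equivalence relation. Any two copies meet in a single face, possibly empty, so the same is true of any two cells.

Each vertex lies in $s^6$ copies, each edge in $s$ copies, and each face of higher dimension in one. The link of an edge consists of $s$ disjoint $3$-spheres, so it has the correct Euler characteristic. The link of a vertex has Euler characteristic
$$6s^5-15s^6+20s^6-15s^6+6s^6=6s^5-4s^6 .$$

To correct this, let $M'$ be a disjoint union of copies of $M_k$ and of fewer than $\chi_k/2$ boundaries of $5$-simplices, chosen so that $\chi(M')=4s^6-6s^5+2$. Divide the $12s^{30}$ vertices into pairs. For each pair, attach the suspension of a fresh copy of $M'$, using the two vertices as its poles. Each new cell contains at most one old vertex, so any two cells still meet in a single face. Adding $\hat1$, we obtain a graded lattice.

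All old vertices now have links of Euler characteristic $2$. The new faces satisfy (\ref{euler}) with $d=6$, since the nonempty faces of $M'$ satisfy it with $d=5$. Thus all proper intervals satisfy Euler's relation. For the whole lattice, put $e=\sum_z(-1)^{\operatorname{rank}z}$. Evaluating $\sum_{z\le z'}(-1)^{\operatorname{rank}z+\operatorname{rank}z'}$ in the two possible orders gives $1+e=1-e$, because the rank is odd. So $e=0$, and the lattice is Eulerian.

There are $s^{36}$ copies of $Q$ and $6s^{30}$ suspensions. Let $s\to\infty$ and then $k\to\infty$. By (\ref{Mk}), the $f$-vector divided by $s^{36}$ tends to
$$(0,0,55,50,27,8)+24\cdot(0,0,10,35,36,12)=(0,0,295,890,891,296).$$
A diagonal sequence has the stated properties.
\end{proof}

\noindent{\em Proof of Theorem \ref{thm1}.}
In an Eulerian lattice, an element $z$ of rank $r\ge1$ covers at least $r$ elements. To see this, let $z$ cover $z'$. By induction, $z'$ covers at least $r-1$ elements. Each of them lies below exactly one other element covered by $z$, and these elements are distinct by the lattice property. Consequently $2f_{d-2}\ge df_{d-1}$. Also $f_1\le\binom{f_0}2$, since an edge is the join of its two vertices.

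\medskip\noindent
{\bf The cases $d\le4$.} For $d=2$ we have $f_0=f_1$, and (\ref{gub}) is trivial. For $d=3$, suppose that $f_2\ge2n-4$. Then $f_1\ge\frac32f_2\ge3n-6$, and $f_0=2+f_1-f_2\ge n$. For $d=4$, suppose that $f_3\ge n(n-3)/2$. Then $f_2\ge2f_3\ge n(n-3)$, and
$$\binom{f_0}{2}-f_0\ge f_1-f_0=f_2-f_3\ge\binom n2-n .$$
Hence $f_0\ge n$ and $f_1\ge\binom n2$.

\medskip\noindent
{\bf The cases $d\ge5$.} For $d=5$ and $d=6$, Lemmas \ref{five} and \ref{six} give sequences with
$$f_{d-1}\to\infty,\qquad f_{m-1}/f_{d-1}\to\theta<\rho_{m-1},\qquad f_j/f_{d-1}\to0\ \text{ for } j<m-1.$$
Taking the join with an $l$-gon multiplies the $f$-polynomial by $1+lt+lt^2$. If $l$ grows fast enough along the sequence, the joins have the same three properties, with $d+2$ and $m+1$ in place of $d$ and $m$, and with the same $\theta$. The value of $\rho_{m-1}$ depends only on the parity of $d$. So such sequences exist for all $d\ge5$, and Lemma \ref{asymp} shows that (\ref{gub}) fails.

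\medskip\noindent
{\bf Part (a)} follows from Corollary \ref{cor} and Lemma \ref{asymp}.

\medskip\noindent
{\bf Part (b).} We use decompositions of closed connected $4$-manifolds into combinatorial polytopes, any two of which meet in a single face or not at all. All links will be spheres, so the face lattice is Eulerian when $\chi=2$. Put
$$\Psi=f_4-2f_1-6\chi+30 .$$
A connected sum along simplex facets lowers the total $f_4$ by $2$, the total $f_1$ by $10$, and the total $\chi$ by $2$. So both $\Psi$ and $\chi-2$ are additive. For a triangulated $4$-manifold, the Dehn--Sommerville equations for manifolds \cite{Kl1} give $f_4=2f_1-6f_0+6\chi$, that is, $\Psi=30-6f_0$.

The first summand uses surfaces with many more edges than vertices and faces, as in the work of Eppstein, Kuperberg and Ziegler \cite{EKZ}. Consider the regular tiling of the hyperbolic plane by $20$-gons, twenty at each vertex. Its symmetry group is residually finite. So the tiling has arbitrarily large closed quotient surfaces $\Sigma$ in which any two cells meet in at most one face. If $\Sigma$ has $10v$ edges, then it has $v$ vertices and $v$ polygons. The product of $\Sigma$ with the boundary of a tetrahedron has
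$$f_4=4v,\qquad f_1=46v,\qquad \chi=-16v,\qquad \Psi=8v+30 .$$
Subdivide one facet stellarly, and then do the same to one of the resulting pyramids over a triangular prism. This creates two simplex facets and changes $\Psi$ by an amount independent of $v$. For large $v$ we obtain a manifold $N$ with $\Psi(N)>0$ and $\chi(N)<0$.

For the second summand, take three copies of $\Z/l$ as vertices, and the triples $(a,b,c)$ with $a+b+c\in\{0,1\}$ as triangles. Each vertex link is a $2l$-cycle, so this is a closed surface, with Euler characteristic $3l-l^2$. Let $M$ be the product of this surface with itself, with the staircase triangulation. Then $f_0(M)=9l^2$ and $\chi(M)=l^2(l-3)^2$.

Let $K$ be a connected sum of $\chi(M)-2$ copies of $N$ and $2-\chi(N)$ copies of $M$. Then $\chi(K)=2$, and
$$\Psi(K)=(\chi(M)-2)\,\Psi(N)+(2-\chi(N))(30-54l^2).$$
This is positive for large $l$. A connected sum of $r$ copies of $K$ has
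$$\chi=2,\qquad f_4-2f_1=r\Psi(K)-18,\qquad f_4=r(f_4(K)-2)+2 .$$
Hence $\lim_{r\to\infty}f_1/f_4<\frac12=\rho_1$, and Lemma \ref{asymp} applies.
\hfill$\Box$

\medskip

\noindent{\em Proof of Theorem \ref{thm3}.}
Let $J$ be the join of four copies of a lattice from Lemma \ref{five}. It has rank $21$. An element of rank at most $11$ has rank at most $2$ in one of the four factors. Along the sequence we therefore have $f_i(J)=o(f_{19}(J))$ for $i\le10$.

Glue $J$ to its order dual by identifying the two bottom elements and the two top elements. The result is a lattice, and it is Eulerian because its rank is odd. Both $f_0$ and $f_{19}$ are at least $f_{19}(J)$, while $f_9=f_9(J)+f_{10}(J)$.
\hfill$\Box$

\medskip

{\bf Remark:} For Eulerian simplicial complexes with $5\le d\le8$ we have proved only the linear part of (\ref{gub}). Also, the complexes of Lemma \ref{glue} have very many vertices compared with their dimension. By \cite{Kl2} they cannot contradict Klee's upper bound conjecture for Eulerian complexes, which we leave open. For Eulerian homology manifolds that conjecture was proved by Novik \cite{No}.

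\end{document}
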